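\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheo}{Main Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\title{A short proof that the $C^1$ generic diffeomorphism\\ has trivial centralizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
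\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Bonatti, Crovisier and Wilkinson
that a $C^1$ generic diffeomorphism of a closed connected manifold commutes only
with its own powers. The only result of generic dynamics that we quote is the
hyperbolicity of periodic points.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The centralizer problem in $\Diff^1(M)$}

If a complex matrix $A$ has distinct eigenvalues, then every matrix commuting
with $A$ is a polynomial $P(A)$. Such a symmetry survives when $A$ is perturbed:
a nearby matrix $A'$ commutes with $P(A')$, which is close to $P(A)$. The
symmetries of a generic matrix are therefore \emph{persistent}, and they are
given by formulas.

The symmetries of a generic diffeomorphism $f$ are persistent too, for a soft
reason of Baire category. But diffeomorphisms cannot be added, and the only
formulas in sight are the powers $f^n$. In this paper we show directly that
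persistence leaves no other possibility. This gives a new proof of the following
result.

\begin{maintheo}[Bonatti--Crovisier--Wilkinson \cite{BCW2}]
For every closed, connected smooth manifold $M$, there is a residual set
$\cR\subset\Diff^1(M)$ with the following property: if $f\in\cR$ and
$g\in\Diff^1(M)$ commute, then $g=f^n$ for some $n\in\ZZ$.

When $\dim M\geq2$, the same holds for every bi-Lipschitz homeomorphism $g$.
\end{maintheo}

A diffeomorphism that commutes only with its powers is said to have
\emph{trivial centralizer}. Smale \cite{Sm1,Sm2} asked how common this property
is in $\Diff^r(M)$. On the circle, for $r\geq2$, it holds on an open and dense
set by the work of Kopell \cite{Ko}. In higher dimension and higher regularity,
it has been studied under hyperbolicity assumptions by Palis and Yoccoz
\cite{PY}, Fisher \cite{Fi} and Burslem \cite{Bu}, among others. For $r=1$,
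genericity was obtained first among Axiom~A diffeomorphisms, by Togawa
\cite{To1,To2}, then among conservative ones \cite{BCW1}, and finally in general
\cite{BCW2}. By \cite{BCVW}, the set $\cR$ cannot be taken open and dense.

To our knowledge, the proof in \cite{BCW2} has remained the only one. It
constructs a dense set of diffeomorphisms having two properties, called
unbounded distortion and large derivative, which together force the centralizer
to be trivial. A semicontinuity argument then passes from dense to residual.
Both properties are obtained by perturbing \emph{all} the orbits through a
compact set, by means of tilings, tidy and almost tidy perturbations,
topological towers and an infinite sequence of conjugacies. The proof also
relies on Pugh's closing lemma \cite{Pu}, on the connecting lemma for
pseudo-orbits \cite{BC} and, in dimension one, on Togawa's theorem. The argument
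below uses none of these, and it neither needs nor recovers the two properties.

\subsection{Perturbations that disappear in the limit}

In the $C^1$ topology, one can multiply the derivative of $f$ by a fixed factor
$\lambda>1$ at finitely many points, with a perturbation of size about
$\lambda-1$ and of arbitrarily small support. As the supports shrink, the
perturbed maps $f_k$ converge uniformly to $f$, although the change in the
derivative stays the same.

Do this at the points $x,f(x),\dots,f^{N-1}(x)$ of a non-periodic orbit, and
suppose that each $f_k$ commutes with a $K$-bi-Lipschitz homeomorphism $g_k$. A
subsequence of $(g_k)$ converges to some $g$, which commutes with $f$. Now a
$K$-bi-Lipschitz symmetry preserves the norm of the derivative up to a factor
$K^2$. The perturbation has multiplied $\|Df^N\|$ by $\lambda^N$ at $x$. If
$\lambda^N>K^4$, it must therefore have changed $\|Df^N\|$ near $g(x)$ as well.
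This is only possible if $g(x)=f^i(x)$ for some $|i|<N$.

The integer $N$ does not depend on $x$, and perturbations along finitely many
different orbits do not interfere. By compactness, one obtains a single $g$ for
which the conclusion holds on a dense set, and hence everywhere.

\subsection{The structure of the proof, and its sources}

Section~\ref{s.strategy} reduces the Main Theorem to two statements. Theorem~A,
proved in Section~\ref{s.A}, is the argument just described. Theorem~B says that
the powers of a generic diffeomorphism are not uniformly bi-Lipschitz along any
subsequence. It follows at once from the closing lemma, but only an easy case is
needed, and we prove that case in Section~\ref{s.B}.

Several ingredients are borrowed. The use of compact sets of bi-Lipschitz maps
and the generic persistence of Lipschitz symmetries come from
\cite[Section~2]{BCW2}, whose authors thank Navas for pointing them to the
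Lipschitz centralizer. The connectedness argument of Lemma~\ref{l.piecewise} and
the use of a hyperbolic periodic point to bound exponents come from the same
section. Distinguishing an orbit by changing the derivative along it goes back
to Togawa \cite{To1,To2}; see also \cite{BCW1}. The perturbation that does this
is a special case of Franks' lemma \cite{Fr}, and Section~\ref{s.B} follows
Pugh's method \cite{Pu}.

What is new is Theorem~A, together with the order of the argument. Persistence
is used at the beginning rather than at the end, so that we never have to
determine the centralizer of a perturbed map.

\section{The strategy: persistent symmetries and piecewise powers}
\label{s.strategy}

In this section we state Theorems A and B and deduce the Main Theorem from them.

\subsection{Background and notation}\label{s.background}

We may assume that $\dim M\geq1$. Embed $M$ in a Euclidean space and give it the
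induced Riemannian metric, with distance $d$ and open balls $B(x,r)$. Viewing
derivatives as linear maps into the ambient space, we define the $C^1$ topology
by the distance
$$d_{C^1}(f,\varphi)=\max_{x\in M}
\big(d(f(x),\varphi(x))+\|Df(x)-D\varphi(x)\|\big).$$
An open ball $\cU$ for this distance has the following \emph{gluing property}: a
diffeomorphism that agrees near each point of $M$ with some element of $\cU$
belongs to $\cU$.

The space $\Diff^1(M)$ is a Baire space. By the Kupka--Smale theorem (see
\cite[Section~7.2]{KH}), the diffeomorphisms whose periodic points are all
hyperbolic form a residual set. Such a diffeomorphism $f$ has finitely many
periodic points of each period, so its set $\Per(f)$ of periodic points is
countable.

For $K\geq1$, let $\Lip^K(M)$ be the set of homeomorphisms $g$ of $M$ such that
$g$ and $g^{-1}$ are $K$-Lipschitz. We give it the \emph{uniform} distance, for
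which it is compact by the Arzel\`a--Ascoli theorem. Every $C^1$ diffeomorphism
belongs to $\Lip^K(M)$ for some integer $K$.

For a closed set $F\subset\Lip^K(M)$, we put
$$\cC(F)=\{f\in\Diff^1(M): f\text{ commutes with some element of }F\}.$$
Commutation passes to uniform limits: if $f_k\to f$ and $g_k\to g$ uniformly and
$f_kg_k=g_kf_k$, then $fg=gf$. Since $F$ is compact, it follows that
\emph{$\cC(F)$ is closed}.

\subsection{The two perturbation results}

\begin{definition}
A homeomorphism $g$ of $M$ is a \emph{piecewise power} of $f$ if there is
$N\geq1$ such that $g(x)\in\{f^i(x):|i|\leq N\}$ for every $x\in M$.
\end{definition}

\begin{theoA}[Persistent symmetries]
Let $F\subset\Lip^K(M)$ be closed, and let $f\in\Diff^1(M)$ have at most
countably many periodic points. If $f$ lies in the interior of $\cC(F)$, then
$F$ contains a piecewise power of $f$.
\end{theoA}

\begin{theoB}[Growth of powers]
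There is an open and dense set $\cO\subset\Diff^1(M)$ such that, for every
$f\in\cO$ and every $K\geq1$, the set $\{n\in\ZZ: f^n\in\Lip^K(M)\}$ is finite.
\end{theoB}

\subsection{From piecewise powers to powers}

\begin{lemma}\label{l.piecewise}
Let $f\in\cO$ have only hyperbolic periodic points.
\begin{enumerate}
\item For each $K$, the set $\Lip^K(M)$ contains only finitely many piecewise
powers of~$f$.
\item A piecewise power $g$ of $f$ is a power of $f$, provided that
$\dim M\geq2$ or that $g$ is $C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be a piecewise power, with bound $N$, and let $P$ be the finite set of
periodic points of period at most $2N$. The sets
$\{x\in M\setminus P: g(x)=f^i(x)\}$, for $|i|\leq N$, are closed in
$M\setminus P$ and cover it. They are pairwise disjoint, by the definition of
$P$. Hence $g$ agrees with a single power of $f$ on each connected component of
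$M\setminus P$.

If $\dim M\geq2$, or if $f$ has no periodic point, then $M\setminus P$ is
connected and dense. So every piecewise power is a power, and item 1 follows
from $f\in\cO$.

In the remaining case, $M$ is a circle and some iterate $f^q$, $q\geq1$,
preserves the orientation and has a fixed point. All the periodic points of $f$
are then fixed by $f^q$, so $\Per(f)$ is finite. On each of the finitely many
components $I$ of $M\setminus\Per(f)$, we have $g=f^{i(I)}$ for some integer
$i(I)$. Let $p$ be an endpoint of $I$. If $g\in\Lip^K(M)$, then
$K^{-1}\leq\|Df^{i(I)}(p)\|\leq K$. Since $p$ is hyperbolic,
$\big|\log\|Df^i(p)\|\big|\to\infty$ as $|i|\to\infty$. This leaves finitely
many choices for each $i(I)$ and proves item 1.

Finally, suppose that $g$ is $C^1$, and let $i$ and $j$ be its exponents on the
two sides of a periodic point $p$. Then $f^i$ and $f^j$ have the same value and
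the same derivative at $p$. So $f^{i-j}$ fixes $p$ with derivative $1$, and
$i=j$ by hyperbolicity. All the exponents are thus equal, which proves item 2.
\end{proof}

\subsection{Checking that the generic centralizer is trivial}

\begin{proof}[Proof of the Main Theorem from Theorems A and B]
For each integer $K\geq1$, fix a countable dense subset of $\Lip^K(M)$, and let
$\cF_K$ be the family of closed balls of $\Lip^K(M)$ with center in this subset
and positive rational radius. For $F\in\cF_K$ the set $\cC(F)$ is closed, so its
boundary is closed and nowhere dense. The following conditions on $f$ therefore
define a residual set $\cR$:
\begin{itemize}
\item $f\in\cO$, and the periodic points of $f$ are hyperbolic;
\item for every $K$ and every $F\in\cF_K$, the map $f$ is not in the boundary of
$\cC(F)$.
\end{itemize}

Let $f\in\cR$ commute with $g\in\Lip^K(M)$, where $K$ is an integer. Suppose
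that $g$ is not a piecewise power of $f$. By item 1 of Lemma~\ref{l.piecewise},
some $F\in\cF_K$ contains $g$ and contains no piecewise power of $f$. The map
$f$ belongs to $\cC(F)$ but not to its boundary, so it lies in the interior.
This contradicts Theorem~A. Hence $g$ is a piecewise power of $f$, and item 2 of
Lemma~\ref{l.piecewise} concludes the proof.
\end{proof}

\section{Perturbing the derivative along finitely many orbits}\label{s.A}

This section proves Theorem~A. We treat one orbit first, then finitely many by
induction, and then all of them by compactness.

\subsection{Elementary perturbations}

The next lemma is standard. Its second item will only be used in
Section~\ref{s.B}.

\begin{lemma}\label{l.elementary}
For every $f\in\Diff^1(M)$ and every neighborhood $\cU$ of $f$, there is
$\theta>0$ with the following property. Given $a\in M$ and $0<r<\theta$, either
one of the conditions below can be realized by a diffeomorphism $h$ that has
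compact support in $B(a,r)$ and satisfies $f\circ h\in\cU$:
\begin{enumerate}
\item $h(a)=a$ and $Dh(a)=\lambda\id$, for any prescribed
$\lambda\in[1,1+\theta]$;
\item $h(a)=b$, for any prescribed point $b$ with $d(a,b)\leq\theta r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$
and vanishes on $[1/2,\infty)$. According to the case, define $H$ on $T_aM$ by
$$H(v)=v+(\lambda-1)\,\beta(\|v\|/r)\,v
\qquad\text{or}\qquad
H(v)=v+\beta(\|v\|/r)\exp_a^{-1}(b).$$
Then $H(v)=v$ for $\|v\|\geq r/2$, and everywhere
$$\|H(v)-v\|\leq\theta r,\qquad \|DH(v)-\id\|\leq(1+\sup|\beta'|)\,\theta.$$
For small $\theta$, the map $H$ is thus a diffeomorphism. Let
$h=\exp_a\circ H\circ\exp_a^{-1}$ on $B(a,r)$, and $h=\id$ elsewhere. On balls of
a fixed small radius, the charts $\exp_a$ and their inverses have first and
second derivatives bounded independently of $a$. Hence
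$d_{C^1}(h,\id)\leq C\theta$, where $C$ depends only on $M$ and $\beta$. Since
$h\mapsto f\circ h$ is continuous, any small enough $\theta$ will do.
\end{proof}

\subsection{The effect on one orbit}

\begin{lemma}\label{l.norm}
If $g\in\Lip^K(M)$ commutes with $\psi\in\Diff^1(M)$, then for every $x\in M$,
$$K^{-2}\|D\psi(x)\|\leq\|D\psi(g(x))\|\leq K^2\|D\psi(x)\|.$$
\end{lemma}

\begin{proof}
We have
$$\|D\psi(x)\|=\limsup_{y\to x}\frac{d(\psi(y),\psi(x))}{d(y,x)}.$$
Since $\psi g=g\psi$, replacing $x,y$ by $g(x),g(y)$ multiplies each of the
numerator and the denominator by a factor in $[K^{-1},K]$.
\end{proof}

The following lemma is the key step. Note that the maps $\varphi_k$ are not
required to converge in the $C^1$ topology.

\begin{lemma}\label{l.key}
Let $\varphi\in\Diff^1(M)$, $x\in M$, $N\geq1$ and $\Lambda>K^4$. Put
$T=\{\varphi^i(x):0\leq i<N\}$. Consider diffeomorphisms $\varphi_k$ converging
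uniformly to $\varphi$, and maps $g_k$ converging to $g$ in $\Lip^K(M)$, such
that:
\begin{itemize}
\item $\varphi_k=\varphi$ outside the $1/k$-neighborhood of $T$;
\item $\|D\varphi_k^N(x)\|=\Lambda\|D\varphi^N(x)\|$;
\item $g_k$ commutes with $\varphi_k$.
\end{itemize}
Then $g$ commutes with $\varphi$, and $g(x)=\varphi^i(x)$ for some $|i|<N$.
\end{lemma}

\begin{proof}
The first conclusion holds because commutation passes to uniform limits. Suppose
that the second one fails. Then $g(x)$ has a compact neighborhood $V$ such that
the sets $V,\varphi(V),\dots,\varphi^{N-1}(V)$ are disjoint from $T$. For large
$k$, we have $\varphi_k^N=\varphi^N$ on $V$, and $g_k(x)$ is in the interior of
$V$. Lemma~\ref{l.norm}, applied to $g_k$ and $\varphi_k^N$, gives
$$\Lambda\|D\varphi^N(x)\|=\|D\varphi_k^N(x)\|
\leq K^2\|D\varphi_k^N(g_k(x))\|=K^2\|D\varphi^N(g_k(x))\|.$$
Let $k\to\infty$, and then apply Lemma~\ref{l.norm} to $g$ and $\varphi^N$:
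$$\Lambda\|D\varphi^N(x)\|\leq K^2\|D\varphi^N(g(x))\|
\leq K^4\|D\varphi^N(x)\|.$$
This contradicts $\Lambda>K^4$.
\end{proof}

\subsection{From one orbit to all orbits}

\begin{proof}[Proof of Theorem A]
Let $\cU\subset\cC(F)$ be an open ball centered at $f$, and let $\theta$ be
given by Lemma~\ref{l.elementary}. Put $\lambda=1+\theta$, and fix once and for
all an integer $N$ with
$$\lambda^N>K^4.$$

Nonempty open subsets of $M$ are uncountable, whereas $\Per(f)$ and each orbit
are countable. Going through a countable basis of open sets, we can therefore
choose a dense sequence $x_1,x_2,\dots$ of non-periodic points lying on distinct
orbits of $f$. The finite sets
$$S_j=\{f^i(x_j):|i|\leq N\}$$
are pairwise disjoint. For $m\geq0$, define
\begin{align*}
F_m&=\{g\in F: g(x_j)\in S_j\text{ for }1\leq j\leq m\},\\
\cU_m&=\{\varphi\in\cU:\varphi=f\text{ on a neighborhood of }
S_1\cup\dots\cup S_m\}.
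\end{align*}
The sets $F_m$ are compact and decrease with $m$.

\begin{claim}
For every $m\geq0$, we have $\cU_m\subset\cC(F_m)$.
\end{claim}

The claim implies the theorem. Indeed $f\in\cU_m$, so each $F_m$ is nonempty,
and there exists $g\in\bigcap_mF_m$. The closed set
$\bigcup_{|i|\leq N}\{x: g(x)=f^i(x)\}$ contains every $x_j$, and hence is all
of $M$. Thus $g\in F$ is a piecewise power of $f$.

\medskip
We prove the claim by induction. For $m=0$ it reads $\cU\subset\cC(F)$. Assume
it for $m-1$, and let $\varphi\in\cU_m$. Write $x=x_m$. Since $\varphi=f$ on
$S_m$, we have $\varphi^i(x)=f^i(x)$ for $|i|\leq N$.

For large $k$, the balls $B_{k,i}=B(f^i(x),1/k)$, $0\leq i<N$, are pairwise
disjoint, avoid $S_1\cup\dots\cup S_{m-1}$, and lie in the set where
$\varphi=f$. Lemma~\ref{l.elementary} provides diffeomorphisms $h_{k,i}$, with
compact support in $B_{k,i}$, that fix $f^i(x)$ with derivative $\lambda\id$ and
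satisfy $f\circ h_{k,i}\in\cU$. Set
$$\varphi_k=\varphi\circ h_{k,0}\circ\dots\circ h_{k,N-1}.$$
This map equals $f\circ h_{k,i}$ on $B_{k,i}$, and equals $\varphi$ outside the
supports of the $h_{k,i}$. It belongs to $\cU$ by the gluing property, and it
agrees with $f$ near $S_1\cup\dots\cup S_{m-1}$. So $\varphi_k\in\cU_{m-1}$, and
by the inductive hypothesis $\varphi_k$ commutes with some $g_k\in F_{m-1}$.
Passing to a subsequence, we may assume that $g_k$ converges to some
$g\in F_{m-1}$.

The composition of the $h_{k,i}$ moves points by at most $2/k$, so
$\varphi_k\to\varphi$ uniformly. Moreover $\varphi_k^i(x)=\varphi^i(x)$ for
$0\leq i\leq N$, and the chain rule gives
$$D\varphi_k^N(x)=\lambda^ND\varphi^N(x).$$
Lemma~\ref{l.key} applies with $\Lambda=\lambda^N$. It shows that $g$ commutes
with $\varphi$ and that $g(x_m)\in S_m$. Hence $g\in F_m$ and
$\varphi\in\cC(F_m)$. This proves the claim and the theorem.
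\end{proof}

\section{Growth of powers: an easy case of the closing lemma}\label{s.B}

It remains to prove Theorem~B. The difficulty in the general closing lemma is
that the iterates of a small ball may be very distorted. We only need to close
an orbit when infinitely many iterates are uniformly bi-Lipschitz, and then this
difficulty does not arise.

\subsection{Reduction to closing an orbit}

\begin{proposition}\label{p.closing}
Let $f\in\Diff^1(M)$ and $K\geq1$. If $f^n\in\Lip^K(M)$ for infinitely many $n$,
then every neighborhood of $f$ contains a diffeomorphism with a periodic point.
\end{proposition}

\begin{proof}[Proof of Theorem B from Proposition~\ref{p.closing}]
Let $\cH$ be the set of diffeomorphisms that have a hyperbolic periodic point.
It is open by the implicit function theorem, so
$$\cO=\cH\cup\big(\Diff^1(M)\setminus\overline{\cH}\big)$$
is open and dense.

Suppose that $f\in\cH$. Choose a point $p$ of period $q$ such that $Df^q(p)$ has
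an eigenvalue $\mu$ with $|\mu|\neq1$. If $f^n\in\Lip^K(M)$, then
$f^{nq}\in\Lip^{K^q}(M)$, and so $K^{-q}\leq|\mu|^n\leq K^q$. This bounds $|n|$.

Next, any diffeomorphism $\varphi$ with a periodic point $p$, of least period
$q$, belongs to $\overline{\cH}$. Indeed, item 1 of Lemma~\ref{l.elementary},
applied in a small ball around $p$, multiplies $D\varphi^q(p)$ by any
$\lambda>1$ close enough to $1$, and all but finitely many values of $\lambda$
make $p$ hyperbolic. By Proposition~\ref{p.closing}, the conclusion of Theorem~B
thus also holds for $f\notin\overline{\cH}$.
\end{proof}

\subsection{Construction of the perturbation}

\begin{proof}[Proof of Proposition~\ref{p.closing}]
We may assume that $f$ has no periodic point. Let $\cU$ be an open ball centered
at $f$, let $\theta$ be given by Lemma~\ref{l.elementary}, and fix an integer
$L\geq2K^2/\theta$. Since $\Lip^K(M)$ is stable under inversion, there are
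integers $0<n_1<\dots<n_L$ with $f^{n_j}\in\Lip^K(M)$. Put
$$\delta=\min\{d(z,f^i(z)): z\in M,\ 1\leq i\leq n_L\}>0.$$

In a finite segment of an orbit, choose two distinct points at the least
possible distance $\rho$. Call them $x$ and $y=f^m(x)$, with $m\geq1$. Since $M$
is compact, we have $3\rho<\min\{\delta,\theta\}$ if the segment is long enough.
The set $U=B(x,\rho)\cup B(y,\rho)$ then has two properties:
\begin{enumerate}
\item[(a)] $f^i(x)\notin U$ for $0<i<m$, by the minimality of $\rho$;
\item[(b)] the sets $U,f(U),\dots,f^{n_L}(U)$ are pairwise disjoint, because the
diameter of $U$ is less than $\delta$. In particular $m>n_L$.
\end{enumerate}

Divide a minimizing geodesic from $y$ to $x$ into $L$ equal parts, by points
$z_0=y,z_1,\dots,z_L=x$. Each $z_j$ is within $\rho/2$ of $x$ or of $y$, so
$B(z_j,\rho/2)\subset U$. Set $r=\rho/(2K)$, and for $1\leq j\leq L$ set
$a_j=f^{n_j}(z_{j-1})$ and $b_j=f^{n_j}(z_j)$. Since $f^{n_j}\in\Lip^K(M)$,
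$$B(a_j,r)\subset f^{n_j}(U)\qquad\text{and}\qquad
d(a_j,b_j)\leq K\rho/L\leq\theta r.$$
Item 2 of Lemma~\ref{l.elementary} gives a diffeomorphism $h_j$, with compact
support in $f^{n_j}(U)$, such that $h_j(a_j)=b_j$ and $f\circ h_j\in\cU$. These
supports are disjoint by (b), so $\varphi=f\circ h_1\circ\dots\circ h_L$ belongs
to $\cU$ by the gluing property.

Now follow the $\varphi$-orbit of $y=z_0$. At each time $0\leq i\leq n_L$ it
lies in $f^i(U)$. By (b), during this period it is affected by $h_j$ only at
time $n_j$, when it passes from the $f$-orbit of $z_{j-1}$ to that of $z_j$.
Therefore $\varphi^{n_L+1}(y)=f^{n_L+1}(x)$. For $n_L<i<m$, the point $f^i(x)$
lies in none of the sets $f^{n_j}(U)$, by (a). Hence $\varphi^m(y)=f^m(x)=y$.
\end{proof}

This completes the proof of Theorem~B, and with it the proof of the Main
Theorem.

\end{document}
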